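# Sharp dispersive decay for periodic Schrödinger operators on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of dispersion of every periodic Jacobi operator on a regular tree of degree at least three. It is $t^{-\gamma}$ with $\gamma\in\{\frac32,\frac43,\frac23,\frac12\}$, and all four values occur. On the universal cover of any finite simple graph of minimal degree at least three, the rate is $t^{-3/2}$ for generic coefficients. For a class of metric trees containing the model of Ammari and Sabri, we obtain the sharp large-time $L^{p'}\to L^p$ decay for all $p>2$, a small-time estimate, and global Strichartz estimates.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite connected graph of minimal degree at least $2$ which is not a cycle. Loops and multiple edges are allowed. Let $T$ be its universal cover. Weights $a_e>0$ and a potential $b_v\in\mathbb R$ lift to $T$ and define the periodic Jacobi operator
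$$(H\psi)(x)=b_x\psi(x)+\sum_{x'\sim x}a_{xx'}\psi(x').$$
We write $\langle t\rangle=1+|t|$ and $1/p+1/p'=1$.

### Previous results

For the adjacency operator of a regular tree, $t^{-3/2}$ decay is due to Setti [Se] and Jamal Eddine [JE]. Anker, Palmirotta and Sire [APS] treat fractional powers of the Laplacian.

Ammari and Sabri [AS] found the leading asymptotics of the kernel, and also treated the regular metric tree with the same symmetric potential on each edge. For that model they proved an $L^1\to L^\infty$ bound $Ct^{-3/2}$ for $t>t_0$, and deduced the $L^{p'}\to L^p$ bound $Ct^{-\frac32(1-2/p)}$. They posed dispersion on universal covers of finite graphs as an open problem.

On $\mathbb Z$, the bound $t^{-1/3}$ holds for all periodic operators [DFY]. On universal covers, the Green functions are algebraic [ABS], and there are no eigenvalues if $G$ is regular [Ao]. Watanabe [Wa] studies the associated algebraic curve, including examples with cube-root and inverse-square-root singularities. I know of no earlier classification of the singularities, and of no dispersive estimate for general periodic coefficients on a branching tree.

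### New results

Call $G$ **balanced** if there are edge weights $\nu_e\in(0,\frac12)$ summing to $1$ at every vertex, loops counted twice. Every $d$-regular graph with $d\ge3$ is balanced, with $\nu_e=1/d$. So are many irregular graphs, such as $K_5$ minus an edge.

**Theorem A.** *Let $G$ be balanced and let $a,b$ be arbitrary. Then $H$ has purely absolutely continuous spectrum, and there is $\gamma\in\{\frac32,\frac43,\frac23,\frac12\}$ such that for every $2<p\le\infty$,*
$$\|e^{-itH}\|_{p'\to p}\asymp\langle t\rangle^{-\gamma}\qquad(t\in\mathbb R).\tag{1}$$
*If $\gamma<1$, then $G$ is bipartite and $b$ is constant on one colour class but not on $V$. All four values occur on every regular tree of degree $d\ge3$.*

**Theorem B.** *(i) For all $G,a,b$ there is $\varepsilon>0$ with $\|e^{-itH}P_{ac}\|_{1\to\infty}\le C\langle t\rangle^{-\varepsilon}$.*

*(ii) Suppose that*
$$\text{for every }u\in V,\text{ no component of }G-u\text{ is a tree.}\tag{$*$}$$
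*Then for $(a,b)$ outside a proper algebraic set, the spectrum is purely absolutely continuous and (1) holds with $\gamma=\frac32$.*

Condition $(*)$ holds for every simple graph of minimal degree at least $3$. It cannot be omitted (§5.4).

For the metric problem, identify each edge of $T$ with $[0,1]$ and give it the measure $\omega_e\,dx$, where the weights $\omega_e>0$ are lifted from $G$. Let $W\in L^1(0,1)$ be real with $W(1-x)=W(x)$, and let $\alpha\in\mathbb R$. Let $\mathbf H=-d^2/dx^2+W$, with continuity at the vertices and
$$\sum_{e\ni v}\omega_ef_e'(v)=\alpha\,\omega_vf(v),\qquad \omega_v=\sum_{e\ni v}\omega_e,$$
where derivatives are outgoing. Up to scaling, the model of [AS] is the case where $G$ is regular and $\omega\equiv1$.

**Theorem C.** *Let $G$ be balanced. There is $\gamma\in\{\frac32,\frac43\}$, depending only on $(G,\omega)$ and equal to $\frac32$ in the model of [AS], such that for $2<p\le\infty$,*
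$$\|e^{-it\mathbf H}P_{ac}\|_{p'\to p}\asymp|t|^{-\gamma}\quad(|t|\ge1),\qquad 
\|e^{-it\mathbf H}P_{ac}\|_{p'\to p}\le C|t|^{-(\frac12-\frac1p)}\quad(0<|t|\le1).$$
*If $r\ge2$ and $\frac2r+\frac1p\ge\frac12$, then $\|e^{-it\mathbf H}P_{ac}f\|_{L^r(\mathbb R;L^p)}\le C\|f\|_2$.*

Even for the model of [AS], this improves the exponent $\frac32(1-\frac2p)$ to the sharp value $\frac32$ and removes the restriction $t>t_0$. The proofs also give leading asymptotics in operator norm. Metric trees with unequal edge lengths or unequal edge potentials are not treated here.

## 2. Green functions

Let $\vec E$ be the set of directed edges. An edge $e$ runs from $e_-$ to $e_+$, and $\bar e$ is its reverse. Put $E_v=\{e:e_-=v\}$. Write $e\to f$ if $e_+=f_-$ and $f\ne\bar e$. Under our assumptions on $G$, this non-backtracking digraph is strongly connected. A *circuit* is a simple directed cycle of this digraph. There are finitely many circuits.

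Let $\mathbb H$ be the open upper half-plane, $z\in\mathbb H$, and $R(z)=(H-z)^{-1}$. Let $g_v$ be the diagonal entry of $R$ over $v$. Let $H_e$ be the restriction of $H$ to the half-tree beyond a lift of $e$, and set $m_e=a_e^2(H_e-z)^{-1}(e_+,e_+)$. Both $g_v$ and $m_e$ map $\mathbb H$ to $\mathbb H$. The standard Schur complement formulas are
$$m_e=\frac{a_e^2}{b_{e_+}-z-\sum_{e\to f}m_f},\qquad g_v=\frac1{b_v-z-\sum_{e\in E_v}m_e},\tag{2}$$
$$R(z;x,x')=g_x\prod_{e\in[x,x']}\zeta_e,\qquad \zeta_e=-m_e/a_e.\tag{3}$$

Put $\tau_e=\zeta_e\zeta_{\bar e}$ and $y_e=y_{\bar e}=-\tau_e/(1-\tau_e)$. For $e$ from $v$ to $u$, (2) gives
$$-\frac1{g_v}=m_e-\frac{a_e^2}{m_{\bar e}},\qquad m_e=-\frac{y_e}{g_v}=\frac{a_e^2g_u}{1-y_e},\qquad\frac{\zeta_e}{\zeta_{\bar e}}=\frac{g_u}{g_v}.\tag{4}$$
It also gives Aomoto's equations
$$y_e(y_e-1)=a_e^2g_ug_v,\qquad (b_v-z)g_v+\sum_{e\in E_v}y_e=1,\tag{5}$$
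and the identity
$$\operatorname{Im}m_e=|\zeta_e|^2\Big(\operatorname{Im}z+\sum_{e\to f}\operatorname{Im}m_f\Big).\tag{6}$$
By (6), the matrix $M(z)=(|\zeta_e|^2\mathbf 1_{e\to f})$ has spectral radius less than $1$.

We use two published facts.

* The functions $m_e$ and $g_v$ are algebraic [ABS, §6]. Thus at each real $\lambda$ they are meromorphic in some root $(z-\lambda)^{1/r}$. At all but finitely many $\lambda$ they are analytic and nonzero.
* The function $\Phi=\prod_{e\in E}(1-y_e)\big/\prod_{v\in V}g_v$ satisfies $\Phi'/\Phi=-\sum_vg_v$ [BBGSS, Theorem 2.1].

The second fact gives $\partial_\eta\log|\Phi(\lambda+i\eta)|=\sum_v\operatorname{Im}g_v>0$. Hence
$$\Phi(\lambda+i\eta)=O(1)\qquad(\eta\downarrow0).\tag{7}$$

When $\lambda\in\mathbb R$ is fixed, limits and estimates refer to $z=\lambda+i\eta$ with $\eta\downarrow0$. We write $f(\lambda)\in\mathbb C\cup\{\infty\}$ for the limit, and $\operatorname{ord}f=\kappa$ if $f\sim c(z-\lambda)^\kappa$ with $c\neq0$.

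Suppose $f$ maps $\mathbb H$ to $\mathbb H$ and $\kappa\ne0$. Its leading term is nonconstant with nonnegative imaginary part, so it also maps $\mathbb H$ to $\mathbb H$. Therefore $|\kappa|\le1$ and $\operatorname{Im}f\asymp|f|$. We will often use the following consequence.

**No cancellation.** *In a finite sum of algebraic functions $\mathbb H\to\mathbb H$, a summand tending to $0$ or $\infty$ is bounded by a constant times the imaginary part of the sum.*

Let $\beta_\lambda$ be the least exponent outside $\{0,1,2,\dots\}$ in the expansions of the entries of $R$ at $\lambda$. Put $\beta_\lambda=\infty$ if there is none.

For $f=\mathbf 1_x+\mathbf 1_{x'}$, positivity of $\operatorname{Im}R$ gives $\operatorname{Im}\langle f,Rf\rangle\le4\max_v\operatorname{Im}g_v$. So each entry of $R$ is $O(1+\max_v|g_v|)$. If all $g_v$ are bounded, no negative exponent occurs. Otherwise $\beta_\lambda=\min_v\operatorname{ord}g_v$.

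**Lemma 1.** *For $z\in\mathbb H$, the first system in (2) has exactly one solution in $\mathbb H^{\vec E}$.*

*Proof.* Given a solution $\tilde m$ and a lift of $e$, set $\psi(e_-)=1$ and $\psi(f_+)=-\tilde m_f\psi(f_-)/a_f$, moving outward. Then $(H-z)\psi=0$ on the half-tree beyond $e$. Summing (6) over generations gives $\operatorname{Im}z\sum|\psi|^2\le\operatorname{Im}\tilde m_e$ there. So $\psi=-a_e(H_e-z)^{-1}\mathbf 1_{e_+}$ on the half-tree, and $\tilde m_e=m_e$. ∎

At $\lambda$ we use the local coordinates $\xi_e=m_e-m_e(\lambda)$ if $m_e(\lambda)$ is finite, and $\xi_e=-1/m_e$ otherwise.

**Lemma 2 (monodromy).** *If every $m_e(\lambda)$ lies in $\mathbb H$, then $m$ is analytic at $\lambda$. Otherwise, suppose there are $c\ne0$ and $\kappa>0$ such that, whenever $m_e(\lambda)\notin\mathbb H$, the function $\xi_e$ is asymptotic to a positive multiple of $c(z-\lambda)^\kappa$. Then the denominator $r$ of $\kappa$ is at most $3$, and $m$ is meromorphic in $(z-\lambda)^{1/r}$.*

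*Proof.* Continuing $m$ around $\lambda$ $j$ times gives a solution $m^{(j)}$ of (2). In the first case $m^{(1)}\in\mathbb H^{\vec E}$ near $\lambda$, so $m^{(1)}=m$ by Lemma 1.

In the second case, suppose $e^{2\pi ij\kappa}c(z-\lambda)^\kappa\in\mathbb H$ on some ray from $\lambda$ in $\mathbb H$. Then $m^{(j)}\in\mathbb H^{\vec E}$ on an initial segment of the ray, so $m^{(j)}=m$. This applies to $j=r$.

If $r\ge4$, choose a ray on which $\arg(c(z-\lambda)^\kappa)\ne\pi/2$. The same argument then applies to some $j$ with $e^{2\pi ij\kappa}=e^{\pm2\pi i/r}$. This is impossible, because the leading coefficients of $\xi_e$ on the two branches differ. ∎

Call an edge **special** if $y_e(\lambda)=1$. Set $\epsilon_e=-1$ for special edges and $\epsilon_e=1$ otherwise.

Suppose that $g_vg_{e_+}\to0$ for all $e\in E_v$, and that exactly one $e\in E_v$ is special. Solving the quadratics in (5) and dividing the vertex equation by $g_v$ gives
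$$b_v-z=\sum_{e\in E_v}\epsilon_ea_e^2g_{e_+}\Theta(a_e^2g_vg_{e_+}),\qquad\Theta(s)=\frac{\sqrt{1+4s}-1}{2s}=1-s+O(s^2).\tag{8}$$

## 3. From singularities to decay

For a circuit $c$, put $\zeta_c=\prod_{e\in c}\zeta_e$. Call $\lambda$ **non-trapping** if $|\zeta_c(\lambda)|<1$ for all circuits. Erasing circuits from the path in (3) gives
$$R(z;x,x')=g_x\cdot(\text{at most }|\vec E|\text{ factors }\zeta_e)\cdot\prod_c\zeta_c^{n_c},\qquad\sum_cn_c\ge\frac{\operatorname{dist}(x,x')}{|\vec E|}-1.\tag{9}$$
Let $\mathcal L_p$ be the space of bounded operators $\ell^{p'}\to\ell^p$.

**Lemma 3.** *If $\lambda$ is non-trapping and $2<p\le\infty$, the Puiseux expansion $R(z)=\sum_{\theta\ge-1}A_{\lambda,\theta}(z-\lambda)^\theta$ converges in $\mathcal L_p$ near $\lambda$.*

*Proof.* Put $z=\lambda+w^r$, and continue (3) to a punctured disc in $w$. Let $R_n$ be the part of the kernel at distance $n$. On a small disc, all $|\zeta_c|$ are at most a fixed number less than $1$. By (9), $\|R_n\|_{1\to\infty}\le Ce^{-c_0n}$. Here $c_0>0$ is fixed and $C$ is locally uniform in $w\ne0$.

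The coefficients of the characteristic polynomial of $M$ are polynomials in the $|\zeta_c|^2$. So its spectral radius extends continuously to $w=0$, with value at most $1$. Given $\varepsilon>0$, shrink the disc until this radius is less than $e^{2\varepsilon}$. By (3), every row of $R_n$ then has $\ell^2$ norm at most $Ce^{\varepsilon n}$, locally uniformly in $w\neq0$.

Haagerup's inequality [Ha] says that convolution on a finitely generated free group by a function $f$ supported on words of length $n$ has $\ell^2$ operator norm at most $(n+1)\|f\|_2$. The operator $R_n$ is a finite matrix of convolutions on the free group $\pi_1(G)$, supported on words of length $O(n+1)$. Hence $\|R_n\|_{2\to2}\le C(n+1)^{3/2}e^{\varepsilon n}$.

Choose $\varepsilon$ with $2\varepsilon/p<c_0(1-2/p)$. By Riesz–Thorin interpolation, $\sum_nR_n$ converges locally uniformly in $\mathcal L_p$ on the punctured disc. The sum is holomorphic, and its Laurent coefficients are determined entrywise. ∎

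**Proposition 4.** *Suppose every real $\lambda$ is non-trapping and has $\beta_\lambda\in\{\infty,\pm\frac12,\pm\frac13\}$. Then the spectrum is purely absolutely continuous, $\beta=\min_\lambda\beta_\lambda$ is finite, and (1) holds with $\gamma=1+\beta$.*

*More precisely, let $\Sigma=\{\lambda:\beta_\lambda=\beta\}$. Let $h,\varphi$ be smooth on a compact interval containing the spectrum in its interior, with $\varphi$ real and $\varphi'>0$. For $t\ge1$, in $\mathcal L_p$,*
$$h(H)e^{-it\varphi(H)}=t^{-\gamma}\sum_{\lambda\in\Sigma}e^{-it\varphi(\lambda)}|\varphi'(\lambda)|^{-\gamma}h(\lambda)K_\lambda+O\big(\|h\|_{C^k}t^{-\gamma-\varepsilon}\big).\tag{10}$$
*Here $K_\lambda\ne0$, $k$ and $\varepsilon>0$ depend only on $H$. The constant is uniform when $\|\varphi'\|_{C^k}$ and $1/\min|\varphi'|$ are bounded. For $\varphi'<0$, the same holds with $K_\lambda$ replaced by its complex conjugate.*

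*Proof.* All singularities are integrable. By Stieltjes inversion, the spectral measure is absolutely continuous with density
$$\mathcal D(u)=\frac{R(u+i0)-R(u-i0)}{2\pi i}.$$
By Lemma 3, $\mathcal D$ is real analytic in $\mathcal L_p$ away from the finitely many points with $\beta_\lambda<\infty$. It is nonzero and compactly supported, so such points exist.

Apply a partition of unity to $\int e^{-it\varphi}h\mathcal D\,du$. The regular pieces, and the sums of terms with exponent $\theta>2$, are $C^2$ and contribute $O(t^{-2})$.

In each remaining term substitute $s=\varphi(u)-\varphi(\lambda)$. This produces $(s\pm i0)^\theta\tilde h(s)$, where $\tilde h$ is smooth and compactly supported and $\tilde h(0)=h(\lambda)\varphi'(\lambda)^{-1-\theta}$. The classical formula is
$$\int e^{-its}(s+i0)^\theta\tilde h(s)\,ds=\frac{2\pi e^{i\pi\theta/2}}{\Gamma(-\theta)}\tilde h(0)t^{-1-\theta}+O(t^{-2-\theta}).$$
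With $s-i0$ in place of $s+i0$, only the error term remains. The errors involve finitely many derivatives of $\tilde h$. This proves (10), with
$$K_\lambda=-ie^{i\pi\beta/2}A_{\lambda,\beta}/\Gamma(-\beta).$$
Since $\mathcal D$ is real, conjugation handles $\varphi'<0$ and negative times.

Comparing coefficients in $(H-z)R=I$ gives $(H-\lambda)K_\lambda=0$. So the $K_\lambda$ are linearly independent, and their sums with unimodular coefficients have norms bounded below. This gives (1) for large $|t|$. For bounded $t$, use $0<\|e^{-itH}\mathbf 1_x\|_p\le\|e^{-itH}\|_{p'\to p}\le1$ and continuity. ∎

## 4. Tame energies

Suppose all $g_v(\lambda)$ are finite, and put $Z=\{v:g_v(\lambda)=0\}$. By (5), each $v\in Z$ has exactly one special edge $e_v\in E_v$, and $y_e(\lambda)=0$ on the rest of $E_v$. By (4), $m_e(\lambda)=\infty$ exactly for the edges $e_v$ with $v\in Z$.

In local coordinates, (2) becomes an analytic system $\xi=F(\xi,z)$. Put $L=\partial_\xi F(0,\lambda)$. There are three kinds of rows.

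* If $m_e(\lambda)\ne0,\infty$, then $L_{ef}=\partial_zF_e=m_e(\lambda)^2/a_e^2$ for all successors $f$ of $e$.
* If $m_e(\lambda)=\infty$, then $L_{ef}=\partial_zF_e=a_e^{-2}$ for all successors $f$.
* If $m_e(\lambda)=0$, exactly one successor $f$ has $m_f(\lambda)=\infty$. Then $L_{ef}=a_e^2$ is the only nonzero entry of the row, and $\partial_zF_e=0$.

Thus, for $e\to f$ through a vertex $v$,
$$L_{ef}\ne0\iff v\notin Z\ \text{ or }\ e_v\in\{\bar e,f\}.\tag{11}$$
Call $\lambda$ **tame** if all $g_v(\lambda)$ are finite and $L$ is irreducible.

The next lemma parallels the edge–cusp dichotomy for quadratic vector equations [AEK]. The use of Perron–Frobenius theory at such singularities is classical; see [La].

**Lemma 5.** *A tame $\lambda$ is non-trapping, and $\beta_\lambda\in\{\infty,\frac12,\frac13\}$.*

*Proof.* The matrix $|L|=(|L_{ef}|)$ is a limit of diagonal conjugates of $M(z)$. So it has spectral radius at most $1$, and the product of its entries along a circuit $c$ is $|\zeta_c(\lambda)|^2$.

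Some vertex has degree at least $3$, so by (11) some row of $L$ has two nonzero entries. Deleting all entries off $c$ therefore strictly decreases the spectral radius of the irreducible matrix $|L|$. Hence $|\zeta_c(\lambda)|<1$.

If $m_f(\lambda)\in\mathbb H$ and $L_{ef}\ne0$, then $m_e(\lambda)\in\mathbb H$ by (2). So if one limit lies in $\mathbb H$, they all do, and $\beta_\lambda=\infty$ by Lemma 2.

Otherwise $L\ge0$ and $0\ne\partial_zF\ge0$. If the spectral radius of $L$ is less than $1$, the implicit function theorem gives $\beta_\lambda=\infty$.

If it equals $1$, let $\mathsf l,\mathsf r>0$ be left and right Perron vectors. Since $\mathsf l\cdot\partial_zF>0$, the differential of $\xi-F$ in $(\xi,z)$ is onto, with kernel spanned by $(\mathsf r,0)$. The local solution set is therefore an analytic curve
$$\xi=w\,\mathsf r+O(w^2),\qquad z-\lambda=c_1w^j+O(w^{j+1}),\qquad c_1\ne0,\ j\ge2.\tag{12}$$
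The coordinate $z$ is not constant on it, because it contains the solution $m(z)$. Lemma 2 applies with $\kappa=1/j$, so $j\in\{2,3\}$.

Finally, each $g_v$ has nonzero $w$-derivative. This derivative is $g_v(\lambda)^2\sum_{e\in E_v}\mathsf r_e$ for $v\notin Z$, and $\mathsf r_{e_v}$ for $v\in Z$. So $\beta_\lambda=1/j$. ∎

## 5. Proof of Theorem A

In this section $G$ is balanced. In particular, all degrees are at least $3$.

### 5.1. An a priori estimate

Fix $\lambda$ and define
$$N_v=\eta+\sum_{e\in E_v}\operatorname{Im}m_e,\qquad q_e=\frac{\operatorname{Im}m_e}{N_{e_-}},\qquad\delta_v=1-\max_{e\in E_v}q_e,\qquad\phi_v=|g_v|N_v=\frac{\operatorname{Im}g_v}{|g_v|}.$$
Note that $\sum_{e\in E_v}q_e<1$.

**Lemma 6.** *Every $\lambda$ is non-trapping. For adjacent $u,v$,*
$$|g_ug_v|^2\asymp\delta_u\delta_v,\qquad\phi_u^2\delta_u\asymp\phi_v^2\delta_v.\tag{13}$$

*Proof.* For $e$ from $v$ to $u$, (6) reads $|\zeta_e|^2=\dfrac{N_vq_e}{N_u(1-q_{\bar e})}$. With (4), this gives
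$$|\tau_e|^2=\frac{q_eq_{\bar e}}{(1-q_e)(1-q_{\bar e})},\qquad\phi_v^2q_e(1-q_e)=\phi_u^2q_{\bar e}(1-q_{\bar e}).\tag{14}$$
By the triangle and Cauchy–Schwarz inequalities,
$$\vartheta_e:=|1-\tau_e|^2(1-q_e)(1-q_{\bar e})\le\Big(\sqrt{(1-q_e)(1-q_{\bar e})}+\sqrt{q_eq_{\bar e}}\Big)^2\le1.$$
Since $a_e^2g_ug_v=\tau_e/(1-\tau_e)^2$, we have
$$a_e^4|g_ug_v|^2=q_e(1-q_e)\,q_{\bar e}(1-q_{\bar e})\,\vartheta_e^{-2}.\tag{15}$$

The balancing weights give $\prod_v|g_v|=\prod_{e\in E}|g_{e_-}g_{e_+}|^{\nu_e}$. Hence
$$|\Phi|^{-2}=\prod_{e\in E}a_e^{-4\nu_e}\vartheta_e^{1-2\nu_e}\ \prod_{v\in V}\prod_{e\in E_v}q_e^{\nu_e}(1-q_e)^{\nu_e-1}.$$
Let $e^*$ maximize $q_e$ on $E_v$. For the other $f\in E_v$ we have $q_f\le\min(\delta_v,\frac12)$, and their weights $\nu_f$ sum to $1-\nu_{e^*}$. So the factor belonging to $v$ is at most
$$C\,q_{e^*}^{\nu_{e^*}}\prod_{f\ne e^*}(q_f/\delta_v)^{\nu_f}.$$

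Thus $|\Phi|^{-2}$ is bounded by a constant times a product of positive powers of the numbers $\vartheta_e$, $q_{e^*}$ and $q_f/\delta_v$. These all lie in $(0,1]$. By (7), each of them is bounded below.

In particular $q_e(1-q_e)\asymp\delta_v$ for all $e\in E_v$. Now (13) follows from (14) and (15).

For a circuit $c$, (4) gives $\zeta_c^2=\prod_{e\in c}\tau_e$. By (14), $|\zeta_c|^4$ is a product of factors $\frac{q_e}{1-q_f}\cdot\frac{q_f}{1-q_e}$, with $e\ne f$ in a common $E_v$. Both fractions are at most $1$.

By symmetry assume $f\ne e^*$, and take a third edge $f'\in E_v$. Then $q_{f'}\gtrsim\delta_v\ge q_f$. So $\frac{q_f}{1-q_e}\le\frac{q_f}{q_f+q_{f'}}$ is bounded away from $1$. ∎

### 5.2. Structure of non-tame energies

**Lemma 7.** *Suppose $\lambda$ is not tame. Then $G$ is bipartite, with classes $V_1,V_2$ such that $b\equiv\lambda$ on $V_1$ and all $g_u$, $u\in V_2$, have the same order $\kappa>0$. Moreover, one of the following holds.*

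*(I) Every $g_v$ with $v\in V_1$ has order $-\kappa$.*

*(II) We have $g_ug_v\to0$ on every edge, and the special edges form a perfect matching.*

*Proof.* Put $\sigma_v=|g_v|/\sqrt{\delta_v}$. By (13), $\sigma_u\sigma_v\asymp1$ on edges. So vertices joined by a walk of even length have comparable $\sigma_v$. They also have comparable $\operatorname{Im}g_v=\sigma_v\phi_v\sqrt{\delta_v}$.

*Suppose some $g_{v_0}\to\infty$.* Then $\sigma_{v_0}\to\infty$, so there is no odd closed walk. Let $V_1$ be the class of $v_0$. On $V_2$ the $g_u$ tend to $0$, with a common order $\kappa$. On $V_1$ the $g_v$ tend to $\infty$, with a common order $-\kappa'$.

By (13), $\kappa'\le\kappa$ and all $y_e$ are bounded. So (5) forces $b\equiv\lambda$ on $V_1$. If $\kappa'=\kappa$, we have (I). If $\kappa'<\kappa\le1$, then $(b_v-z)g_v\to0$ at every vertex, and (5) gives (II).

*Suppose all $g_v$ are bounded and $L$ is reducible.* Choose $\emptyset\ne S\subsetneq\vec E$ closed under the transitions (11). Give special edges weight $1-\nu_e$ and all other edges weight $\nu_e$. Put $I_v=\{e\in E_v:\bar e\in S\}$ and $O_v=E_v\cap S$. We claim that $O_v$ weighs at least as much as $I_v$. This is clear if $I_v=\emptyset$. The other cases are as follows.

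* If $v\notin Z$ and $|I_v|\ge2$, then $O_v=E_v$.
* If $v\notin Z$ and $I_v=\{e\}$, then $O_v\supset E_v\setminus\{e\}$. This set weighs at least $1-\nu_e$, while $e$ weighs at most $1-\nu_e$. Equality requires $e$ to be the only special edge in $E_v$.
* If $v\in Z$, the two sets $\{e_v\}$ and $E_v\setminus\{e_v\}$ have equal weight. If $I_v$ meets one, then $O_v$ contains the other.

Summed over $v$, the weights of $I_v$ and of $O_v$ both give the weight of $S$. So equality holds at every vertex. Hence either $I_v=O_v=\emptyset$, or $I_v=O_v=E_v$, or $v$ has a unique special edge $e$ and is of one of two types:

1. $I_v=\{e\}$ and $O_v=E_v\setminus\{e\}$.
2. $v\in Z$, $I_v=E_v\setminus\{e\}$ and $O_v=\{e\}$.

In each case, all edges at $v$ have the same number of their orientations in $S$. By connectedness this number is constant on $G$, and so it equals $1$. Thus every vertex has type 1 or type 2.

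In the orientation $S$, special edges go from type 2 to type 1, and all other edges go from type 1 to type 2. The types therefore give a bipartition with $V_2\subset Z$, and (II) holds. Equation (8) gives $b\equiv\lambda$ on $V_1$. The common order on $V_2$ follows from the first paragraph. ∎

### 5.3. Exponents at non-tame energies

Translate so that $\lambda=0$. We have $|V_1|=\sum_{e\in E}\nu_e=|V_2|$. Summing (5) over each class gives
$$-z\sum_{v\in V_1}g_v=\sum_{u\in V_2}(b_u-z)g_u.\tag{16}$$
If $b$ is constant on $V$, then $b\equiv0$. In that case (16) and no cancellation show that all $g_v$ are bounded.

**Case (I).** Comparing orders in (16) gives $1-\kappa\ge\kappa$. The limits $y_e(0)$ are finite and nonzero, so (4) gives $\xi_e\sim c_ez^\kappa$ with $i^\kappa c_e\in\mathbb H$. By (2),
$$a_e^2c_e=\sum_{e\to f}c_f\quad(e_+\in V_1),\qquad \frac{a_e^2}{c_e}=\sum_{e\to f}\frac1{c_f}\quad(e_+\in V_2).$$
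If $e$ maximizes $\arg(i^\kappa c_e)$, these equations force all its successors to do so. By strong connectivity, all the arguments agree. Lemma 2 and $\kappa\le\frac12$ now give $\kappa\in\{\frac12,\frac13\}$, and $\beta_0=-\kappa$.

**Case (II).** Put $\mathbf g=(g_v)_{V_1}$, $\mathbf h=(g_u)_{V_2}$ and $\mathbf b=(b_u)_{V_2}$. Let $J_{vu}=\sum\epsilon_ea_e^2$, summed over the edges from $v\in V_1$ to $u\in V_2$. By (8),
$$-z\mathbf 1=(J+o(1))\mathbf h,\qquad \mathbf b-z\mathbf 1=(J^{\mathsf T}+o(1))\mathbf g.\tag{17}$$

Identify $V_1$ with $V_2$ by the matching. Then the off-diagonal entries of $J$ are nonnegative. Also $J$ is irreducible. Otherwise some $\emptyset\ne U\subsetneq V_1$ would have only $|U|$ neighbours. The edges leaving $U$ would then exhaust the $\nu$-weight at these neighbours, and $G$ would be disconnected.

So the eigenvalue $\mu$ of $J$ with largest real part is real and simple. It has positive eigenvectors $J\psi=\mu\psi$ and $J^{\mathsf T}\chi=\mu\chi$. Write $\mathbf h\sim z^\kappa\mathbf h_0$.

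*Suppose $\kappa=1$.* Then $\mathbf h_0>0$ and $J\mathbf h_0=-\mathbf 1$. So $\mu<0$ and $J$ is invertible. By (17), $\mathbf g$ is bounded. The Jacobian of (8) at the limit is block triangular, with diagonal blocks $J$ and $J^{\mathsf T}$. Thus $g$ is analytic, $m$ is meromorphic, and $\beta_0=\infty$.

*Suppose $\kappa<1$.* Then $J\mathbf h_0=0$ and $\operatorname{Im}(i^\kappa\mathbf h_0)>0$. So $\mu=0$ and $\mathbf h\sim h\psi$, where $h=cz^\kappa$.

For $e$ from $v\in V_1$ to $u$, put $\pi_e=a_e^2\chi_v\psi_u$. At $v$, the special $\pi_e$ equals the sum of the others, of which there are at least two. Hence
$$n_v:=-\sum_{e\in E_v}\epsilon_e\pi_e^2>0.$$
Let $X_v=g_v/\chi_v$. Pair the equations (8) on $V_1$ with $\chi$, and those on $V_2$ with $\psi$. The linear terms cancel exactly, leaving
$$-z\sum_v\chi_v=h^2\Big(\sum_vn_vX_v+o(|X|)\Big),\tag{18}$$
$$\sum_u\psi_u(b_u-z)=h\Big(\sum_vn_vX_v^2+o(|X|^2)\Big).\tag{19}$$
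Also, by (4),
$$m_e\sim-1/g_{e_-}\ \text{ for special }e,\qquad m_e\sim a_e^2g_{e_+}\ \text{ otherwise}.\tag{20}$$

There are three possibilities.

(a) *$|X|\to\infty$.* By (17), the leading coefficient of $\mathbf g$ lies in $\ker J^{\mathsf T}=\mathbb C\chi$. So all $X_v$ are asymptotically equal, of some order $-\kappa'<0$. Equation (18) gives $2\kappa-\kappa'=1$, and (19) gives $\kappa-2\kappa'\in\{0,1\}$. Since $\kappa<1$, the latter value is $0$. Thus $\beta_0=-\kappa'=-\frac13$.

(b) *$X\to X^0\ne0$.* Then $J^{\mathsf T}\mathbf g(0)=\mathbf b$ is real. So $\operatorname{Im}X_v^0$ is independent of $v$, and $\sum_u\psi_ub_u=0$. Dividing (19) by $h$ gives $\sum_vn_v(X_v^0)^2=0$. Hence the common imaginary part is positive, and (18) gives $\kappa=\frac12$. By (20), Lemma 2 applies, and $\beta_0=\frac12$.

(c) *$X\to0$.* Then $\mathbf b=0$, and (16) becomes $\sum_{V_1}g_v=\sum_{V_2}g_u$. So $\mathbf g$ has order $\kappa<1$, and by (17) its leading coefficient lies in $\mathbb C\chi$. Thus $X_v\sim h\sum_u\psi_u/\sum_{v'}\chi_{v'}$, and (18) gives $\kappa=\frac13$. By (20), Lemma 2 applies, and $\beta_0=\frac13$.

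Together with Lemmas 5 and 6, this verifies the hypotheses of Proposition 4 and proves (1). Lemma 7 and the remark after (16) give the restriction on $\gamma<1$.

### 5.4. All four exponents occur

Let $G$ consist of two vertices joined by $d\ge3$ edges, with weights $a_1,\dots,a_d$. The adjacency operator has $\gamma=\frac32$.

For $b=0$, both Green functions equal a function $g^0$. By symmetry, $m_j(i\eta)=iA_j$ with $A_j>0$, in both directions of the $j$-th edge. For $b=(0,b_2)$ with $b_2\ne0$, taking the Schur complement over the two colour classes gives
$$g_1(z)=\frac{z-b_2}{w}\,g^0(w),\qquad w^2=z(z-b_2),\quad\operatorname{Im}w>0.$$
Consequently, at $0$,
$$\operatorname{ord}g_1=\tfrac12(\operatorname{ord}g^0-1).\tag{21}$$

First suppose $2\max_ja_j^2<\sum_ja_j^2$. For $b=0$ we have $y_j=A_j/(\eta+\sum_iA_i)$ and $y_j(1-y_j)=a_j^2|g^0|^2$. So $g^0$ is bounded. If $g^0\to0$, exactly one $y_j$ tends to $1$. The inequality $1-y_j\ge\sum_{i\ne j}y_i$ then gives $a_j^2\ge\sum_{i\ne j}a_i^2$, a contradiction.

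Hence $\operatorname{ord}g^0=0$, and (21) gives $\gamma=\frac12$ whenever $b_1\ne b_2$. This is an open set of coefficients, so $(*)$ cannot be omitted from Theorem B.

Next take $a_1^2=d-1$ and $a_j=1$ for $j\ge2$. With $A=A_1$ and $B=A_2=\dots=A_d$, (2) reads
$$1-AB=\frac{\eta A}{d-1}=\eta B+(d-2)B^2.$$
Multiplying by $B$ and using $AB\le1$ gives $B^3=O(\eta)$. Hence $AB\to1$ and $|g^0|\sim B\asymp\eta^{1/3}$. So $\gamma=\frac43$ for $b=0$.

For the same weights and $b_1\ne b_2$, (21) gives $\beta_{b_1}=\beta_{b_2}=-\frac13$. By Lemma 7, no other energy has a negative exponent. So $\gamma=\frac23$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### Part (i)

Take a compact interval containing the spectrum. Let $S$ be a finite set containing its endpoints, outside which all $m_e$ and $g_v$ are analytic and nonzero. Points outside $S$ are tame, hence non-trapping.

At distance at least $\delta$ from $S$ in the interval, the Puiseux expansions give $1-|\zeta_c|\gtrsim\delta^k$ for some $k$. They also bound $g_v$, $\zeta_e$ and their derivatives by a power of $1/\delta$. By (9),
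$$|R(\lambda+i0;x,x')|+|\partial_\lambda R(\lambda+i0;x,x')|\le C\delta^{-k'}$$
uniformly in $x,x'$. After one integration by parts, these energies contribute $O(\delta^{-k'}/|t|)$ to the kernel of $e^{-itH}P_{ac}$.

Near $S$, the entries of the absolutely continuous density are bounded by $\max_v\operatorname{Im}g_v$. This function is integrable and has one-sided Puiseux expansions. So the remaining energies contribute $O(\delta^{\varepsilon'})$ for some $\varepsilon'>0$. Take $\delta=|t|^{-1/(k'+\varepsilon')}$. ∎

### Part (ii)

The next lemma adapts the proof of Aomoto's index formula in [BBGSS, §4] to fractional orders. Signed principal submatrices also appear in [Wa].

**Lemma 8.** *Let $D=\{v:g_v(\lambda)=\infty\}$ be nonempty. For each component $C$ of $G[D]$, $\lambda$ is an eigenvalue of a finite Jacobi matrix on $C$ with potential $b$ and weights $\pm a_e$. Under $(*)$, $G[D]$ has at least two components.*

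*Proof.* Put $\alpha_v=\operatorname{ord}g_v$. Let $e$ run from $v\in D$ to $u$, and let $\kappa=-\alpha_v$. In the identity $-1/g_v=m_e-a_e^2/m_{\bar e}$, neither summand can tend to infinity.

If $m_e(\lambda)\ne0$, then $m_{\bar e}(\lambda)$ is also finite and nonzero, and $\alpha_u=\alpha_v$ by (4). If $m_e(\lambda)=0$, both summands are $O(\eta^\kappa)$. In that case $y_e$ is bounded, $m_{\bar e}(\lambda)=\infty$, and $\alpha_u\ge\kappa$.

So the order is a constant $-\kappa$ on $C$, and $y_e$ is bounded on the edges leaving $C$. Write $\lim\eta^\kappa g_v=\psi_v^2\ne0$. By (5), $\lim\eta^\kappa y_e=\pm a_e\psi_u\psi_v$ inside $C$. The vertex equation in (5), multiplied by $\eta^\kappa$, then gives the eigenvalue equation for $\psi$.

Now suppose $G[D]$ is connected, and let $\partial D$ be its set of outside neighbours. By (7),
$$0\le\operatorname{ord}\Phi=\sum_{e\in E}\operatorname{ord}(1-y_e)-\sum_v\alpha_v.$$
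The vertices and edges of $G[D]$ contribute $\kappa(|D|-|E(D)|)$. On every other edge $y_e$ is bounded. There $\operatorname{ord}(1-y_e)$ equals $\alpha_{e_-}+\alpha_{e_+}$ if $e$ is special, and $0$ otherwise.

Let $s_u$ be the number of special edges in $E_u$, and let $s$ be the number of special edges between $D$ and $\partial D$. Then
$$0\le\kappa(|D|-|E(D)|)-\kappa s+\sum_{u\notin D}(s_u-1)\alpha_u.\tag{22}$$

If $\alpha_u>0$, then $s_u\le1$. Indeed, for special $e\in E_u$,
$$z-b_u+\sum_{f\in E_u\setminus\{e\}}m_f=-\frac{1-y_e}{g_u}=o(1/g_u).$$
By no cancellation, $y_f=-m_fg_u\to0$ for every other $f\in E_u$.

A special edge $e\in E_u$ with $u\in\partial D$ must end in $D$. Otherwise some other $f\in E_u$ ends in $D$ and has $m_f\to\infty$. Then $m_{\bar e}\to0$, and so $y_e=-m_{\bar e}g_{e_+}\to0$.

Thus every term of the last sum in (22) is nonpositive. Each $u\in\partial D$ contributes at most $-\kappa$, through that sum or through $-\kappa s$. Hence
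$$|D|-|E(D)|\ge|\partial D|.$$
Since $|V|<|E|$, we have $D\ne V$. So $G[D]$ is a tree with exactly one outside neighbour, contradicting $(*)$. ∎

Let $N=|E|+|V|$. We show that the coefficients for which the energy $0$ is not tame, or has $\beta_0=\frac13$, lie in a semialgebraic set of dimension at most $N-2$.

This suffices. Allowing all energies translates $b$ along a line, which adds at most one dimension. The resulting set lies in a proper algebraic set. Outside it, Lemma 5 and Proposition 4 give the theorem. The facts we use about semialgebraic sets are standard [BCR].

**Step 1: some $g_v(0)$ is infinite.** By Lemma 8, two nonzero polynomials in disjoint sets of coefficients vanish. There are finitely many such pairs, and each defines a set of codimension at least $2$.

**Step 2: all $g_v(0)$ are finite and $|Z|\ge2$.** Fix $Z$. The complex triples $(a,g,y)$ that satisfy the quadratics in (5), with $g$ vanishing exactly on $Z$, form a set of dimension $N-|Z|$. The potential is a rational function on this set: use (5) off $Z$, and (8) with $\epsilon_e=1-2y_e$ on $Z$. So these coefficients also have codimension at least $2$.

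**Step 3: in the remaining cases, $0$ is tame.** This is clear if $Z=\emptyset$, so let $Z=\{v\}$. Let $f\in E_v$ not be a loop. By $(*)$, a non-backtracking walk starting with $f$ can reach a cycle of $G-v$, go around it, and return through $\bar f$.

By (11), we therefore have allowed walks $e_v\leadsto\bar e_v\to f\leadsto\bar f\to e_v$ for every such $f\ne e_v$. For a loop $f$ we have $\bar e_v\to f\to e_v$. The edge $e_v$ is not a loop, since otherwise $E_v$ would contain two special edges.

So all directed edges at $v$ lie in one strongly connected class. Every other edge reaches this class by stopping a non-backtracking walk at its first arrival at $v$. It is reached from the class by starting a walk at its last departure from $v$. Hence $L$ is irreducible.

**Step 4: cusps.** Let $\mathcal C$ be the set of coefficients in Step 3 with $\beta_0=\frac13$, or equivalently with $\max_v\operatorname{Im}g_v(i\eta)\asymp\eta^{1/3}$. By Lemma 1 and the Tarski–Seidenberg theorem, $\mathcal C$ and the map $(a,b)\mapsto m(0)\in(\mathbb R\cup\{\infty\})^{\vec E}$ on it are semialgebraic.

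Suppose $\dim\mathcal C\ge N-1$. Then $\mathcal C$ contains a smooth piece of hypersurface on which this map is smooth. Let $Y$ be the graph of the map over that piece, and fix a point of $Y$.

By the surjectivity in the proof of Lemma 5, the nearby real solutions $(a,b,\xi)$ of (2) at $z=0$ form an $N$-manifold $\mathcal X\supset Y$. The simple eigenvalue $1$ of $L$ continues to a smooth eigenvalue $\rho$ of $\partial_\xi F$ on $\mathcal X$. We have $\rho=1$ on $Y$.

The curve (12), with $j=3$, gives a curve $(a,b-z(w),\xi(w))$ in $\mathcal X$. Its tangent $(0,0,\mathsf r)$ is transversal to the graph $Y$. Along this curve,
$$(I-\partial_\xi F)\xi'(w)=z'(w)\,\partial_zF=O(w^2).$$
Pairing with a left eigenvector gives $\rho=1+O(w^2)$. Therefore $d\rho=0$ on $\mathcal X$ at our point.

We now exhibit a direction in which $d\rho\ne0$. Choose an edge $e$ with neither end in $Z$; one exists by $(*)$. For $s$ near $1$, make the replacements
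$$m_e\mapsto sm_e,\qquad m_{\bar e}\mapsto sm_{\bar e},\qquad a_e^2\mapsto a_e^2\,s(1-\tau_e+s\tau_e).$$
Adjust $b$ at the ends of $e$ so that $b_v-\sum_{f\in E_v}m_f$ is unchanged. By (4), this is a curve in $\mathcal X$.

Along it, the rows $e$ and $\bar e$ of $L$ are multiplied by $s/(1-\tau_e+s\tau_e)$, and the other rows are unchanged. Hence
$$\frac{d\rho}{ds}\Big|_{s=1}=(1-\tau_e)\,\frac{\mathsf l_e\mathsf r_e+\mathsf l_{\bar e}\mathsf r_{\bar e}}{\mathsf l\cdot\mathsf r}.$$
This is nonzero, because $1-\tau_e=m_e/(a_e^2g_{e_+})\ne0$. The contradiction shows that $\dim\mathcal C\le N-2$, and proves Theorem B. ∎

## 7. Proof of Theorem C

### Reduction to the discrete operator

Let $(Pf)(v)=\omega_v^{-1}\sum_{e\in E_v}\omega_ef(e_+)$ on $\ell^2(T,\omega)$. It is diagonally conjugate to the Jacobi operator with $a_e=\omega_e/\sqrt{\omega_{e_-}\omega_{e_+}}$ and $b=0$. By §5, Proposition 4 applies to $P$ with $\gamma\in\{\frac32,\frac43\}$. In the model of [AS], $P$ is a multiple of the adjacency operator, so $\gamma=\frac32$.

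Since $T$ is non-amenable, $\|P\|<1$. Fix a compact interval $I\subset(-1,1)$ containing the spectrum of $P$ in its interior.

Let $C_z,S_z$ solve $-f''+Wf=zf$, with initial data $(1,0)$ and $(0,1)$. Put $s(z)=S_z(1)$ and $\Delta(z)=C_z(1)+\alpha s(z)$. The symmetry of $W$ gives $S_z'(1)=C_z(1)$. So $\Delta$ is half the Hill discriminant of the periodic potential $W$ with $\delta$-couplings of strength $2\alpha$ at the integers.

By Floquet theory, $\Delta^{-1}((-1,1))$ is a sequence of disjoint real intervals on which $s\ne0$. Each is mapped diffeomorphically onto $(-1,1)$. Denote the inverse maps, in increasing order, by $\lambda_n$, $n\ge0$.

Define $(\Gamma_zf)_e(x)=f(e_-)S_z(1-x)+f(e_+)S_z(x)$, and let $\mathbf H_D$ have Dirichlet conditions at all vertices. Krein's formula (compare [Pa]) reads
$$(\mathbf H-z)^{-1}=(\mathbf H_D-z)^{-1}-s(z)^{-1}\Gamma_z(P-\Delta(z))^{-1}\Gamma_{\bar z}^*.\tag{23}$$
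To check it, compute the defect in the vertex condition at $v$. For $\Gamma_zf/s$ it is $\omega_vs^{-1}((P-\Delta)f)(v)$. For $(\mathbf H_D-z)^{-1}\psi$ it is $\omega_vs^{-1}(\Gamma_{\bar z}^*\psi)(v)$. The two cancel in (23).

The Dirichlet eigenvalues are countable and carry no absolutely continuous spectrum. Let $\mathcal D$ be the spectral density of $P$. Stone's formula, with the sign fixed by positivity, gives $e^{-it\mathbf H}P_{ac}=\sum_nU_n(t)$, where
$$U_n(t)=\int_Ie^{-it\lambda_n(u)}\frac{|\lambda_n'(u)|}{|s(\lambda_n(u))|}\,\Gamma_{\lambda_n(u)}\mathcal D(u)\Gamma_{\lambda_n(u)}^*\,du.$$
The kernel of $U_n$ is a sum of four terms, one for each choice of ends of the two edges. Each term is a matrix entry of an operator
$$h_n(P;x,x')\,e^{-it\lambda_n(P)},\qquad h_n(\cdot\,;x,x')=\frac{|\lambda_n'|\,S_{\lambda_n}(x)S_{\lambda_n}(x')}{|s(\lambda_n)|},\qquad x,x'\in[0,1].$$
By the Minkowski and Hölder inequalities, $\ell^{p'}\to\ell^p$ bounds for these operators that are uniform in $x,x'$ give $L^{p'}\to L^p$ bounds for $U_n$.

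The Volterra equations give
$$\Delta(k^2)=\cos k+O(1/|k|),\qquad kS_{k^2}(x)=\sin kx+O(1/|k|)$$
for large $k$ with $|\operatorname{Im}k|\le1$. By Cauchy's estimates, these relations may be differentiated in real $k$.

Let $k_n(u)\in(n\pi,(n+1)\pi)$ solve $\cos k_n=u$. Since $|\sin k_n|$ is bounded below on $I$, inversion gives $\sqrt{\lambda_n}=k_n+O(1/n)$ for large $n$. Hence, in every $C^j(I)$ and uniformly in $x,x'$,
$$\lambda_n=k_n^2+O(1),\qquad h_n=h_n^0+O\Big(\frac1{n+1}\Big),\qquad h_n^0=\frac{2\sin(k_nx)\sin(k_nx')}{1-u^2}.\tag{24}$$

### Large times

The phases $\lambda_n/(n+1)$ and the amplitudes $h_n$ satisfy the hypotheses of Proposition 4 uniformly in $n$. Apply (10) at time $(n+1)t$. Since $\gamma>1$, we can sum over $n$ and obtain, for $t\ge1$,
$$e^{-it\mathbf H}P_{ac}=t^{-\gamma}\sum_{n\ge0}\sum_{u\in\Sigma}e^{-it\lambda_n(u)}\mathbf K_{n,u}+O(t^{-\gamma-\varepsilon})\tag{25}$$
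in the $L^{p'}\to L^p$ norm. Here
$$\mathbf K_{n,u}=\frac{|\lambda_n'(u)|^{1-\gamma}}{|s(\lambda_n(u))|}\,\Gamma_{\lambda_n(u)}K_u\Gamma_{\lambda_n(u)}^*,$$
with $K_u$ conjugated when $\lambda_n'<0$. These operators have norm $O((n+1)^{-\gamma})$, which proves the upper bound. They are nonzero, as one sees by evaluating their continuous kernels at vertices.

For the lower bound, take $\Lambda$ so large that $-\Lambda$ lies below the spectra of $\mathbf H$ and $\mathbf H_D$ and $\Delta(-\Lambda)>1$. Since $P$ is a contraction on $\ell^p(T,\omega)$, (23) shows that $Q=(\mathbf H+\Lambda)^{-1}$ is bounded on $L^p$.

For fixed $j$, the same argument gives (25) for $Q^je^{-it\mathbf H}P_{ac}$, with $\mathbf K_{n,u}$ multiplied by $(\lambda_n(u)+\Lambda)^{-j}$. For large $j$, the term with the smallest $\lambda_n(u)$ has norm greater than the sum of the norms of all the others. This gives the lower bound for large $t$. On compact time intervals the norm is positive and lower semicontinuous, hence bounded below. Negative times follow by conjugation.

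### Small times

Let $0<|t|\le1$ and $p=\infty$. By (24),
$$e^{-it\lambda_n}h_n-e^{-itk_n^2}h_n^0=e^{-itk_n^2}r_n,\qquad\|r_n\|_{C^j}\le C_j\Big(|t|+\frac1{n+1}\Big).$$
Use Proposition 4 when $(n+1)|t|\ge1$, and the trivial bound otherwise. The total contribution of the $r_n$ is at most
$$C\sum_{n\ge1}\Big(|t|+\frac1n\Big)\langle nt\rangle^{-\gamma}\le C\log\frac2{|t|}.$$

After the substitution $u=\cos k$, the first $n$ main terms add up to
$$\int_{-n\pi}^{n\pi}e^{-itk^2}\sin(kx)\sin(kx')\,\mathcal F(k)\,dk,\qquad\mathcal F(k)=\frac{\mathcal D(\cos k)}{|\sin k|}.\tag{26}$$
The function $\mathcal F$ is $2\pi$-periodic, with Fourier coefficients
$$\widehat{\mathcal F}(j)=\frac1\pi\int_I\frac{\cos(j\arccos u)}{1-u^2}\,\mathcal D(u)\,du.$$
By Proposition 4, these have norm $O(\langle j\rangle^{-\gamma})$ in $\mathcal L_\infty$, which is summable.

Expand $\mathcal F$ and the sines in exponentials. Van der Corput's lemma bounds $\int e^{-itk^2+i\theta k}dk$ over any interval by $C|t|^{-1/2}$, uniformly in real $\theta$. So (26) is $O(|t|^{-1/2})$, uniformly in $n,x,x'$. This proves the small-time estimate for $p=\infty$. Interpolation with the $L^2$ bound gives the other $p$.

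### Strichartz estimates

We argue as on hyperbolic space [AP]. By the $TT^*$ argument, it suffices that convolution with
$$|t|^{-(\frac12-\frac1p)}\mathbf 1_{|t|\le1}+|t|^{-\gamma}\mathbf 1_{|t|>1}$$
maps $L^{r'}(\mathbb R)$ to $L^r(\mathbb R)$. Young's inequality handles the second term for all $r\ge2$, and the first term when $\frac12-\frac1p<\frac2r$. The Hardy–Littlewood–Sobolev inequality handles the case of equality. ∎
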